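# Optimal High-SNR Distortion for Computing a Sum over the Gaussian MAC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $K$ transmitters that observe independent Gaussian sources and a receiver that wants their sum. They share a Gaussian multiple access channel (MAC) with $b$ channel uses per source sample. Uncoded transmission is optimal when $b=1$, but for other $b$ the standard bounds can be far apart. We determine the optimal distortion up to a factor that tends to one at high signal-to-noise ratio (SNR), for every $K$ and every $b$. The sum-capacity bound is loose by an explicit power of $K$, whose exponent is discontinuous at $b=1$. We also find the limiting distortion as the number of users and the power grow together.

## I. Introduction

Many wireless systems collect data only to add it up. A fusion center averages sensor readings, and a learning server averages model updates. A wireless channel adds signals by itself, so the devices can transmit simultaneously and compute the sum over the air. However, the number of entries to be added rarely equals the number of channel uses, and in learning applications it is usually much larger [3].

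We consider the basic model of this situation, introduced by Nazer and Gastpar [2]. Each of $K$ users has power $P$, and there are $b$ channel uses per source sample. The sum-capacity of the MAC gives the lower bound $(1+KP)^{-b}$ on the normalized distortion. Lattice schemes lose a power of $K$ against this bound, and it is natural to ask which part of this loss is unavoidable. We answer this question at high SNR. For all $b\neq1$, the optimal distortion is
$$(1+o(1))\,K^{\max\{\min(b,1),\,|b-1|\}}\,(1+KP)^{-b}.$$

Our converse has parallels in the analysis of the energy harvesting MAC by Inan, Shaviv and Özgür [1]. Their concavity argument amounts to giving each user a share of the receiver noise, which reduces a $K$-user bound to single-user bounds. They also charge an entropy penalty for transmitter randomness that the receiver does not want but must track. In [1] these steps prove achievability. In our converse, splitting the noise lets us show that an entropy penalty is unavoidable, and compute it.

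Nazer and Gastpar [2] solved the case $b=1$ and gave a lattice scheme for integer $b$. A genie argument shows that their scheme is optimal at high SNR. To our knowledge, the high-SNR constant was not known for non-integer $b$, including the entire compression regime $b<1$. Related work treats correlated sources with matched bandwidth [4], separate rate-limited links [5], [6], and degrees of freedom of computation networks [7].

Our scheme combines lattice computation [2], [5], hybrid digital-analog transmission [8] and dithered Gaussian shaping [9]. The converses use entropy increments of random walks [10], [11] and projection arguments for Fisher information [12], [13]. Lemma 1 below is in the spirit of the inverse theorem of [14] and the ellipsoids of [15].

## II. System Model

We first fix notation. Logarithms are natural, and $|\cdot|$ is the Euclidean norm of a vector. The symbols $G,G'$ denote standard Gaussian vectors and $G_N$ denotes an $\mathcal N(0,N)$ vector, all independent of everything else. We write $J(\cdot)$ for the Fisher information matrix and $\preceq$ for the semidefinite order.

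There are $K\ge2$ users. User $i$ observes $S_i\sim\mathcal N(0,I_n)$, independently of the others, and sends $X_i=f_i(S_i)\in\mathbb R^m$. We require $m\le bn$ and $\mathbb E|X_i|^2\le mP$. The receiver observes
$$Y=X_1+\dots+X_K+Z,\qquad Z\sim\mathcal N(0,I_m),$$
and estimates $S=S_1+\dots+S_K$. The distortion of the code is
$$D=\frac{1}{nK}\,\mathbb E\,|S-\mathbb E[S|Y]|^2 .$$
Let $D^*$ be the infimum of $D$ over all blocklengths and all codes. We may assume $\mathbb EX_i=0$, and we write $Q=P+1/K$.

## III. Equivalent Channel Model

Write $Z=Z_1+\dots+Z_K$ with independent shares $Z_i\sim\mathcal N(0,I_m/K)$. Define
$$\tilde X_i=X_i+Z_i,\qquad Y_{\mathcal A}=\sum_{i\in\mathcal A}\tilde X_i,\qquad S_{\mathcal A}=\sum_{i\in\mathcal A}S_i .$$
Then $Y$ is the noiseless sum of the outputs of $K$ point-to-point channels, each of SNR $KP$. We can therefore add the users one at a time and follow the growth of the output entropy.

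The Gaussian rate-distortion bound and the maximum entropy bound give
$$\frac n2\ln\frac1D\le I(S;Y)\le\frac m2\ln(1+KP)-\big[h(Y|S)-h(Z)\big].\tag{1}$$
The bracket is the entropy penalty. It measures what the output reveals about the individual sources beyond their sum. It vanishes when all users apply the same linear encoder.

## IV. Optimal Distortion

Define the penalty exponent
$$\pi(b)=\begin{cases}1-b,&0<b\le 1/2,\\ b,&1/2\le b<1,\\ 0,&b=1,\\ 1,&1<b\le2,\\ b-1,&b\ge2.\end{cases}$$

**Theorem 1.** *For every $K\ge2$ and $b>0$,*
$$\lim_{P\to\infty}\,(1+KP)^b\,D^*=K^{\pi(b)} .$$

The theorem follows from the bounds in the next section.

## V. Distortion Bounds

We begin with the standard lower bounds.

**Proposition 1.** $D^*\ge\max\{(1+KP)^{-b},\ K^{-1}(1+P)^{-b}\}$.

The first bound is (1) without the penalty. For the second, reveal $S_2,\dots,S_K$ to the receiver, which must then estimate $S_1$ over a channel of SNR $P$. At high SNR these bounds give the exponent $\max\{0,b-1\}$. This is smaller than $\pi(b)$ for every $b<2$ other than $b=1$.

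**Theorem 2.** *For all $K,b,P$, we have $D^*\le K^{\pi(b)}(1+KP)^{-b}$. Moreover, let $b\le1/2$, $\theta\in[2b,1]$ and $\delta\in(0,1)$. If $(K/\delta)^\theta<(K^2Q)^b$, then $D^*\le1-\theta+\theta\delta$.*

The proof is in Appendix A. All users quantize with one lattice and transmit some of its coordinates, together with an analog signal. For integer $b$ we recover the distortion of [2].

Our first new converse holds at every power.

**Theorem 3.** *Every code satisfies*
$$\prod_{k=1}^K\Big(1-\frac{1-D}{k}\Big)\ge (K^2Q)^{-b}.\tag{2}$$
*Consequently, if $b\le1/2$ and $D_0=K^{1-b}(1+KP)^{-b}$, then*
$$D_0\,(eK)^{-D_0}\le D^*\le D_0 .$$

The proof is in Appendix B. Thus, for $b\le1/2$, the bounds meet whenever $D_0\ln K\to0$, even if $K$ grows.

For $1/2<b<2$ we need a different argument. A good code with $b\ne1$ cannot be close to linear in a constant fraction of directions, and each nonlinear direction costs $\frac12\ln K$. The following lemma identifies these directions, with constants that do not depend on the blocklength.

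**Lemma 1.** *Let $U\in\mathbb R^d$ have finite variance and finite differential entropy. Let $U'$ be an independent copy, and put $\sigma=h(U+U')-h(U)$. For every $\kappa\ge1$ there is a matrix $N\succ0$ such that*
$$J(U+G_N)\preceq\kappa^{-1}N^{-1},\qquad I(U;U+G_N)\le7\kappa\sigma .$$

In words, at some ellipsoidal resolution $U$ looks smooth in every direction, yet reveals only $O(\kappa\sigma)$ nats.

**Theorem 4.** *For $b\ne1$ there are constants $C,P_0$, depending only on $K$ and $b$, such that for $P\ge P_0$,*
$$D^*\ge K^{\min(b,1)}(1+KP)^{-b}\,e^{-C/\sqrt{\ln P}} .$$

These results are proved in Appendices C and D.

*Proof of Theorem 1.* The upper bound is Theorem 2. The lower bound is Theorem 3 for $b\le1/2$, and Theorem 4 for $1/2<b<2$ with $b\ne1$. For $b=1$ and $b\ge2$ it is Proposition 1. ∎

## VI. Distortion with Many Users

As $K$ grows, both bounds in Proposition 1 tend to zero for every $b>0$. This suggests that coding could compress the bandwidth by an arbitrary factor. The next result, proved in Appendix E, shows that it cannot.

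**Proposition 2.** *Fix $b>0$. Let $K\to\infty$ and $P\to\infty$ with $\ln P/\ln K\to\alpha\in[0,\infty)$. Then*
$$D^*\to\max\{0,\ 1-b(2+\alpha)\}.$$

When the power grows more slowly than every power of $K$, each channel use therefore delivers two real sums and no more. In our scheme, one is carried by the analog signal and the other by a lattice coordinate.

## VII. Conclusion

We determined the high-SNR distortion for computing a Gaussian sum over the Gaussian MAC, for all bandwidth ratios and numbers of users. We did not determine $D^*$ exactly at finite power for $b\ne1$. The error term in Theorem 4 also decays slowly and is not uniform in $K$. Closing these gaps, and treating correlated sources, are natural next steps.

## Appendix A: Distortion Upper Bound

### A. A Lattice Lemma

We use Siegel's theorem [16]. For $r\ge2$ and $V>0$, there is a random lattice $\Lambda\subset\mathbb R^r$ of covolume $V$ such that $\mathbb E\sum_{\lambda\in\Lambda\setminus0}f(\lambda)=V^{-1}\int f$ for all integrable $f\ge0$.

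**Lemma 2.** *Fix $\eta\in(0,1)$. Let $\Sigma_1,\Sigma_2\succ0$ be $r\times r$ matrices with $\det\Sigma_2\le e^{-2\eta r}\det\Sigma_1$. There is a lattice $\Lambda$ with two properties, where $o(1)$ refers to $r\to\infty$:*

- *$G_{\Sigma_1}\bmod\Lambda$ is within $o(1)$ of uniform in total variation.*
- *$G_{\Sigma_2}$ can be recovered from $G_{\Sigma_2}\bmod\Lambda$ with probability $1-o(1)$.*

*Proof.* Take $V=(2\pi e)^{r/2}(\det\Sigma_1)^{1/2}e^{-\eta r/2}$. Let $f$ be the density of $G_{\Sigma_1}$ restricted to $\{x^T\Sigma_1^{-1}x\ge r(1-\eta/2)\}$. Then $Vf\le e^{-\eta r/4}$ and $\mu=\int f\to1$.

For $t$ uniform modulo $\Lambda$, the variable $F=V\sum_\lambda f(t+\lambda)$ has mean $\mu$. Siegel's theorem gives $\mathbb EF^2=V\int f^2+\mu^2$. The average total variation distance is therefore at most $e^{-\eta r/8}+1-\mu$.

The ellipsoid $\{x^T\Sigma_2^{-1}x\le r(1+\eta/2)\}$ contains $G_{\Sigma_2}$ with probability $1-o(1)$, and its volume is at most $Ve^{-\eta r/4}$. By Siegel's theorem, it contains another point of $G_{\Sigma_2}+\Lambda$ with average probability at most $e^{-\eta r/4}$. The sum of the two error terms has mean $o(1)$, so some lattice satisfies both claims. ∎

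### B. Proof of Theorem 2

For $b=1$, take $X_i=\sqrt P\,S_i$. Otherwise let $m=\lfloor bn\rfloor$, fix $\delta\in(0,1)$, and put $v=\delta/(1-\delta)$. We first describe an ideal Gaussian system.

Let $S_i'\in\mathbb R^r$ consist of some coordinates of $S_i$, possibly padded with zeros. Let $W_i=S_i'+q_i$, where the $q_i\sim\mathcal N(0,vI_r)$ are independent, and let $W=\sum_iW_i$. For coordinate $c$, put $\delta_c=v/\operatorname{Var}(W_{ic})$. This equals $\delta$ on source coordinates and $1$ on padded ones.

A coordinate is *sent* by placing a multiple of $W_{ic}$ in one channel use. That channel use may also carry $a$ times a source coordinate not included in $S_i'$. Its total power is $P$. Put $\delta'=1/(1+Ka^2)$. Gaussian conditioning gives
$$\frac{v}{\operatorname{Var}(W_c|Y)}=\begin{cases}\delta_c\big[1/K+(P-a^2)\delta'\big]=\delta_c\,\delta'\,Q,&c\text{ is sent},\\ \delta_c/K,&\text{otherwise.}\end{cases}\tag{3}$$
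A receiver that knows $W$ can estimate the sums of the coordinates in $S_i'$ with distortion $\delta$. After subtracting $W$, it can estimate the analog sums with distortion $\delta'$.

*Realizing the ideal system.* Suppose the product of the ratios (3) grows exponentially in $n$. Apply Lemma 2 with $\Sigma_1=vI$ and $\Sigma_2=\operatorname{Cov}(W|Y)$. Let $t_1,\dots,t_K$ be independent dithers, uniform modulo $\Lambda$ and known to everyone. User $i$ draws $q_i$ from $\mathcal N(0,vI)$ conditioned on $S_i'+q_i\equiv t_i \pmod\Lambda$.

Given $S_i$, the residue $t_i-S_i'$ is uniform. The joint law of the sources and the $q_i$ is therefore within $o(1)$ of the ideal law. The receiver knows $W\equiv\sum_i t_i$, so it knows $W-\mathbb E[W|Y]$ modulo $\Lambda$, where the conditional mean is computed in the ideal system. It recovers $W$ with probability $1-o(1)$.

To meet the power constraint, design for a power slightly below $P$, and send zero if $|X_i|^2>mP$. Project the final estimate onto the ball of radius $2\sqrt{Kn}$. By Cauchy–Schwarz, all exceptional events add $o(1)$ to the distortion. The power constraint now holds for every realization, so we can fix the auxiliary randomness. It remains to choose the coordinates.

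*1) The case $b\le1/2$.* Put $\lfloor\theta n\rfloor-m$ source coordinates in $S_i'$, and send $m$ of them. Add $m$ other coordinates as analog terms with $\delta'=\delta$, and discard the rest. The product of (3) grows exponentially if
$$(\delta^2Q)^b(\delta/K)^{\theta-2b}>1,$$
which is the stated condition. It implies $\delta>1/Q$, and hence $a^2\le P$. The distortion tends to $1-\theta+\theta\delta$. Taking $\theta=1$ gives the first claim.

*2) The case $1/2<b<1$.* Put $m$ source coordinates in $S_i'$ and send all of them. Add the other $n-m$ as analog terms with $\delta'=\delta$. The product is $\delta^nQ^m$. Hence every $\delta\in(Q^{-b},1)$ is achievable, and again $a^2\le P$. Note that $Q^{-b}=K^b(1+KP)^{-b}$.

*3) The case $b>1$.* Put all of $S_i$ in $S_i'$, padded to length $\max(n,m-n)$. Send $m-n$ coordinates with $a=0$. In the remaining $n$ channel uses, transmit the residual $S_i-(1-\delta)W_i$ on the source coordinates, scaled to power $P$. This residual has variance $\delta$ and is independent of $W_i$. The distortion is thus $\delta/(1+KP)$.

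The product of (3) is $\delta^nQ^{m-n}K^{-\max(2n-m,0)}$. So any $\delta\in(K^{\max(2-b,0)}Q^{1-b},1)$ is allowed, which gives the claim.

If the required $\delta$ is at least one, the claimed bound is trivial for $b<1$. For $b>1$ it is then attained by uncoded transmission. ∎

## Appendix B: Proof of Theorem 3

Fix $k\in\{1,\dots,K\}$. For $|\mathcal A|=k$, put $\psi_{\mathcal A}=\mathbb E[S_{\mathcal A}|Y_{\mathcal A}]$, and let $\beta=\binom{K-1}{k-1}$. Independence of the users gives $\mathbb E[S_{\mathcal A}|Y]=\mathbb E[\psi_{\mathcal A}|Y]$. Hence
$$\mathbb E[S|Y]=\beta^{-1}\,\mathbb E\Big[\sum_{\mathcal A}\psi_{\mathcal A}\,\Big|\,Y\Big].$$

Expand the mean-zero variables $\psi_{\mathcal A}$ in the Hoeffding decomposition with respect to the independent pairs $(S_i,Z_i)$. Each nonempty index set occurs in at most $\beta$ of them. Cauchy–Schwarz then gives the variance drop inequality of [12],
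$$\mathbb E\Big|\sum_{\mathcal A}\psi_{\mathcal A}\Big|^2\le\beta\sum_{\mathcal A}\mathbb E|\psi_{\mathcal A}|^2 .$$
Since $\mathbb E|\mathbb E[S|Y]|^2=nK(1-D)$, the average of $\mathbb E|\psi_{\mathcal A}|^2$ is at least $nk(1-D)$.

Next, $|\psi_{\mathcal A}|^2\le k\sum_{i\in\mathcal A}|\mathbb E[S_i|Y_{\mathcal A}]|^2$. Averaged over $\mathcal A$ and $i\in\mathcal A$, the mean squared error in estimating $S_i$ from $Y_{\mathcal A}$ is therefore at most $n(1-(1-D)/k)$. The rate-distortion bound and Jensen's inequality yield
$$\operatorname*{avg}_{\mathcal A,\,i\in\mathcal A}I(S_i;Y_{\mathcal A})\ge-\frac n2\ln\Big(1-\frac{1-D}k\Big).\tag{4}$$

Let $h_k$ be the average of $h(Y_{\mathcal A})$ over $|\mathcal A|=k$, and let $h_0=h(Z_1)$. For $k\ge2$,
$$I(S_i;Y_{\mathcal A})\le I(\tilde X_i;Y_{\mathcal A})=h(Y_{\mathcal A})-h(Y_{\mathcal A\setminus i}).$$
For $k=1$, we have $I(S_i;\tilde X_i)=h(\tilde X_i)-h_0$. So $h_k-h_{k-1}$ is at least the right side of (4). Summing over $k$ and using
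$$h_K-h_0\le\frac m2\ln\big(K(1+KP)\big)\tag{5}$$
proves (2).

The left side of (2) equals $\frac DK\prod_{k=1}^{K-1}(1+D/k)$, which is at most $\frac DK(eK)^D$. Thus $D^*(eK)^{D^*}\ge D_0$. For $b\le1/2$, Theorem 2 gives $D^*\le D_0$, and the last claim follows. ∎

## Appendix C: Proof of Lemma 1

We use the matrix de Bruijn identity [17]. If $V$ has finite variance, then $h(V+G_N)$ is differentiable in $N\succ0$, with gradient $\frac12J(V+G_N)$. Moreover,
$$N^{1/2}J(V+G_N)N^{1/2}=\operatorname{Cov}\big(\mathbb E[G\,|\,V+N^{1/2}G]\big)\preceq I,$$
and adding an independent vector decreases $J$ in the semidefinite order.

### A. A Matrix Inequality

Fix $N$, and change coordinates so that $N=I$. Define
$$\rho=\mathbb E[G|U+G],\qquad \rho_2=\mathbb E[G|U+U'+G],\qquad \rho_3=\mathbb E\Big[\frac{G+G'}{\sqrt2}\,\Big|\,U+U'+G+G'\Big].$$
Let $R,R_2,R_3$ be their covariance matrices. We claim that
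$$R-R^2\preceq2(R-R_2)+2(R-R_3).\tag{6}$$

Fix a vector $u$, and put $g(G)=\mathbb E[u^T\rho\,|\,G]$. Let $\rho'=\mathbb E[G|U'+G]$. Both $\rho$ and $\rho'$ have conditional mean $\rho_2$ given $U+U'+G$. Each of $u^T\rho$ and $u^T\rho'$ is thus at squared $L^2$ distance $u^T(R-R_2)u$ from $u^T\rho_2$. They are i.i.d. given $G$, so the triangle inequality gives
$$\mathbb E(u^T\rho-g)^2=\tfrac12\,\mathbb E(u^T\rho-u^T\rho')^2\le2u^T(R-R_2)u.\tag{7}$$

Now let $\rho''=\mathbb E[G'|U'+G']$. Then $\rho_3$ is the conditional mean of $(\rho+\rho'')/\sqrt2$ given $U+U'+G+G'$. Their squared distance in direction $u$ is $u^T(R-R_3)u$. Condition both on $(G,G')$. We find that $(g(G)+g(G'))/\sqrt2$ is within this squared distance of a function of $G+G'$.

Write $g=\sum_{j\ge1}g_j$ in Hermite polynomials, grouped by degree. Since $\mathbb E[\rho G^T]=R$, we have $g_1=u^TRG$. Also,
$$\mathbb E[g_j(G)\,|\,G+G']=2^{-j/2}g_j\big((G+G')/\sqrt2\big).$$
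The squared distance of $(g(G)+g(G'))/\sqrt2$ from the functions of $G+G'$ is therefore $\sum_j(1-2^{1-j})\mathbb Eg_j^2$. Hence
$$\mathbb E(g-u^TRG)^2=\sum_{j\ge2}\mathbb Eg_j^2\le2u^T(R-R_3)u.\tag{8}$$
By orthogonality, the left sides of (7) and (8) add up to $\mathbb E(u^T\rho-u^TRG)^2=u^T(R-R^2)u$. This proves (6).

### B. Choice of the Ellipsoid

Put $\mathcal I(N)=I(U;U+G_N)$ and
$$\Phi(N)=h(U+U'+G_N)+h(U+U'+G_{2N})-2h(U+G_N).$$
The difference $h(U+U'+G_N)-h(U+G_N)$ equals $I(U';U+U'+G_N)$, so it lies in $[0,\sigma]$. Doubling the noise adds between $0$ and $\frac d2\ln2$ to an entropy. The entropy power inequality (EPI) gives $\frac d2\ln2\le\sigma$. Thus $0\le\Phi\le3\sigma$.

For $\lambda\in(0,1)$, consider
$$\Psi(N)=2\kappa\Phi(N)-\mathcal I(N)-\frac\lambda2\ln\det N .$$
The entropies of all orthogonal projections of $U$ have a common lower bound, since $U$ has finite entropy and variance. Let $\nu_j$ be the eigenvalues of $N$. Projecting onto the eigenvectors with $\nu_j<1$ gives
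$$\mathcal I(N)\ge\frac12\sum_{\nu_j<1}\ln\frac1{\nu_j}-C_U$$
for a constant $C_U$. So $\Psi\to-\infty$ when any eigenvalue tends to $0$ or $\infty$. Hence $\Psi$ attains its maximum at some $N\succ0$.

In coordinates where this maximizer is the identity, its gradient condition and (6) give
$$(1-\lambda)I-R=2\kappa(2R-R_2-R_3)\succeq\kappa(R-R^2).$$
Every eigenvalue $s\in[0,1]$ of $R$ therefore satisfies $(1-s)(1-\kappa s)\ge\lambda>0$. Thus $s<1/\kappa$, which is the first claim.

For the second claim, fix $N_1$ with $\mathcal I(N_1)\le\sigma/2$. From $\Psi(N)\ge\Psi(N_1)$ and $h(G_N)\ge h(U)-\mathcal I(N)$, we obtain
$$(1-\lambda)\,\mathcal I(N)\le6\kappa\sigma+\sigma/2+\lambda\,[h(G_{N_1})-h(U)].$$
For sufficiently small $\lambda$, this gives $\mathcal I(N)\le7\kappa\sigma$. ∎

## Appendix D: Proof of Theorem 4

Let $P$ be large, and put $\kappa=\sqrt{\ln P}$ and $d=n+m$. The letter $C$ denotes constants depending only on $K$ and $b$. We may assume $D\le P^{-b}$, since otherwise the code already satisfies the bound.

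### A. Applying Lemma 1

Let $\tilde T_i=(S_i,\tilde X_i)$ and $U=\sum_i\tilde T_i=(S,Y)$. By (1), $h(Z)\le h(Y|S)\le Cn$, so $h(U)$ is finite and at most $Cn$. Also $h(\tilde T_i)=h(S_i)+h(Z_i)\ge-Cn$.

For independent vectors, data processing gives
$$h(V+V'+V'')-h(V+V')\le h(V+V'')-h(V).$$
Add the independent copies $\tilde T_i'$ to $U$ one at a time, and choose $j(i)\ne i$. We get
$$h(U+U')-h(U)\le\sum_i\big[h(\tilde T_{j(i)}+\tilde T_i')-h(\tilde T_{j(i)})\big]\le\sum_i\big[h(U)-h(\tilde T_{j(i)})\big]\le Cn .$$
Lemma 1 provides $N\succ0$ with
$$J(U+G_N)\preceq\kappa^{-1}N^{-1},\qquad I(U;U+G_N)\le C\kappa n.\tag{9}$$

### B. Few Directions Are Linear

We use the following notation in the two cases.

| | $b<1$ | $b>1$ |
|---|---|---|
| $A$ | $Y/\sqrt{1+KP}$ | $S/\sqrt K$ |
| $B$ | $S/\sqrt K$ | $Y/\sqrt{1+KP}$ |
| $\varepsilon^2$ | $1/(1+KP)$ | $\kappa P^{-b}$ |
| $\eta^2$ | $P^{-b}$ | $P^{-1}$ |

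Let $N_0$ be the covariance of noise of variance $\varepsilon^2$ on each coordinate of $A$, with no noise on $B$. We will prove
$$\operatorname{tr}\big(N_0(N+N_0)^{-1}\big)\le Cn/\kappa.\tag{10}$$
This trace is invariant under a change of coordinates, so we work in the coordinates $(A,B)$. Put $\zeta=\sqrt{\varepsilon/\eta}$. Because $b\ne1$, we have $\ln(1/\zeta)\ge(\ln P)/C$. This is the only use of the bandwidth mismatch.

For any matrix $\Pi$ of the appropriate width with $a$ orthonormal rows,
$$h(\Pi A)\ge-Cn,\qquad h(\Pi B|A)\ge a\ln\eta-Cn.\tag{11}$$
For $b>1$, these follow from the Gaussian law of $S$ and from $h(\Pi Y|S)\ge h(\Pi Z)$.

For $b<1$, use $\frac{bn}2\ln P\le I(S;Y)\le\frac{bn}2\ln(1+KP)$. This gives $h(A)\ge-Cn$ and $h(B|A)\ge n\ln\eta-Cn$. For the complementary projection $\Pi^\perp$, the power and distortion constraints give $h(\Pi^\perp A)\le Cn$ and $h(\Pi^\perp B|A)\le(n-a)\ln\eta+Cn$. Subadditivity of entropy yields (11).

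Let $\nu_j$ be the eigenvalues of the Schur complement $N_{AA}-N_{AB}N_{BB}^{-1}N_{BA}$. Let $a$ count those with $\nu_j\le\kappa\varepsilon^2$. The trace in (10) equals $\sum_j\varepsilon^2/(\varepsilon^2+\nu_j)$, which is at most $a+d/\kappa$.

Let the rows of $\Pi$ be an orthonormal basis of the corresponding eigenspace, and put
$$M=\Pi N_{AB}N_{BB}^{-1},\qquad V=\Pi A-MB .$$
By a singular value decomposition, choose the basis so that $M$ has orthogonal rows. The linear map defining $V$ sends $G_N$ to a Gaussian vector of covariance at most $\kappa\varepsilon^2I$. By (9), for every set $\mathcal J$ of rows,
$$I(V_{\mathcal J};V_{\mathcal J}+\sqrt\kappa\,\varepsilon G)\le C\kappa n.\tag{12}$$

First let $\mathcal J$ contain the $a_1$ rows of $M$ with norm at least $\zeta$. Then (11) and (12) give
$$a_1\ln(\zeta\eta)-Cn\le h(M_{\mathcal J}B|A)\le h(V_{\mathcal J})\le a_1\ln\varepsilon+C\kappa n .$$
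Since $\zeta\eta/\varepsilon=1/\zeta$, we have $a_1\ln(1/\zeta)\le C\kappa n$.

Now let $\mathcal J$ contain the other $a_2$ rows. For large $P$ we have $\sqrt\kappa\,\varepsilon\le\zeta$. Add $\zeta G+\zeta G'$ to $\Pi_{\mathcal J}A=V_{\mathcal J}+M_{\mathcal J}B$. Data processing gives
$$h(\Pi_{\mathcal J}A)\le\frac{a_2}2\ln(4\pi e\zeta^2)+I(V_{\mathcal J};V_{\mathcal J}+\zeta G)+I(M_{\mathcal J}B;M_{\mathcal J}B+\zeta G').$$
The first information is at most $C\kappa n$ by (12). The second is at most $\frac12\mathbb E|B|^2\le Cn$. With (11), this gives $a_2\ln(1/\zeta)\le C\kappa n$.

Hence $a\le C\kappa n/\ln P=Cn/\kappa$, which proves (10).

### C. The Entropy Penalty

Return to the original coordinates. Put $T_i=(S_i,X_i)$ if $b<1$, and $T_i=\tilde T_i$ if $b>1$. Let $T=\sum_iT_i$. For $L\succeq N_0$, define
$$\Delta(L)=h(T+G_L)-\frac1K\sum_ih(T_i+G_L)=\frac1K\sum_iI(T-T_i;\,T+G_L).$$
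By data processing, $\Delta$ is non-increasing in $L$.

Take $L=N+N_0$. Split $G_{KL}$ into $K$ equal shares, one for each user. The EPI gives
$$h(T+G_{KL})\ge\frac1K\sum_ih(T_i+G_L)+\frac d2\ln K .$$
Write $J=J(T+G_L)$. The de Bruijn identity and the monotonicity of Fisher information give
$$h(T+G_{KL})-h(T+G_L)\le\frac{K-1}2\operatorname{tr}(LJ).$$

The vector $T+G_L$ has the law of $U+G_N$ if $b<1$, and of $U+G_N+G_{N_0}$ if $b>1$. In both cases $J\preceq\kappa^{-1}N^{-1}$ by (9), and $J\preceq L^{-1}$. By (10),
$$\operatorname{tr}(LJ)\le d/\kappa+\operatorname{tr}(N_0L^{-1})\le Cn/\kappa .$$
Combining these bounds,
$$\Delta(N_0)\ge\Delta(L)\ge\frac{n+m}2\ln K-\frac{Cn}\kappa.\tag{13}$$

*1) The case $b<1$.* Here $G_{N_0}$ has the law of $(0,Z)$, so
$$\Delta(N_0)=\frac n2\ln K+h(Y|S)-h(Z).$$
By (13), the penalty in (1) is at least $\frac m2\ln K-Cn/\kappa$. Therefore $D\ge K^b(1+KP)^{-b}e^{-C/\kappa}$.

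*2) The case $b>1$.* Here $G_{N_0}$ adds noise of variance $\tau=\kappa KP^{-b}$ to each source coordinate. We have
$$h(S+\sqrt\tau G\,|\,Y)\le\frac n2\ln\big(2\pi e(\tau+KD)\big),\qquad h(S_i+\sqrt\tau G\,|\,\tilde X_i)\ge\frac n2\ln(2\pi e\tau).$$
Since $KD/\tau\le1/\kappa$, it follows that $\Delta(N_0)\le h_K-h_1+n/(2\kappa)$, in the notation of Appendix B. Inequality (4) with $k=1$ gives $h_1-h_0\ge\frac n2\ln(1/D)$. Together with (5) and (13), this yields
$$\frac n2\ln\frac KD\le\frac m2\ln(1+KP)+\frac{Cn}\kappa .$$
Therefore $D\ge K(1+KP)^{-b}e^{-C/\kappa}$. ∎

## Appendix E: Proof of Proposition 2

Applying $\ln(1-x)\le-x$ to (2) gives
$$(1-D^*)\ln K\le b\ln(K^2Q).$$
This proves the lower bound on the limit.

For the upper bound, first let $b\le1/2$, and put $\delta=\max\{2P^{-1/2},1/\ln K\}$. Then $\delta\to0$, $\ln(1/\delta)=o(\ln K)$ and $\delta^2Q>1$. The condition in Theorem 2 therefore holds for a sequence $\theta\in[2b,1]$ that tends to $\min\{1,b(2+\alpha)\}$. This gives the claimed limit. For $b>1/2$ the limit is zero, because $D^*$ is non-increasing in $b$. ∎
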